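# A short proof of the asymptotic expansion of two-bubble wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $k\ge4$, Jendrej and Lawrie constructed a $k$-equivariant two-bubble wave map with $H^2$ and weighted regularity and a refined expansion. Their proof rests on two energy functionals with truncated virial corrections. We prove the full theorem with uncorrected energies. An elementary one-dimensional inequality shows that the term those corrections were designed to cancel can be absorbed by Gronwall's lemma.

## 1. Introduction

### 1.1. The theorem

Fix an integer $k\ge4$ and consider
$$\partial_t^2u-\Delta u+r^{-2}f(u)=0,\qquad f(u)=\tfrac{k^2}{2}\sin 2u,\qquad \Delta=\partial_r^2+r^{-1}\partial_r.\tag{1}$$
We write pairs as $\mathbf u=(u,\dot u)$. The conserved energy is $\mathcal E(\mathbf u)=\pi\int_0^\infty(\dot u^2+u_r^2+k^2r^{-2}\sin^2u)\,r\,dr$.

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(r\,dr)$. Set $h_\lambda(r)=h(r/\lambda)$, $\Lambda=r\partial_r$, $\Lambda_0=1+\Lambda$, $\boldsymbol\Lambda\mathbf w=(\Lambda w,\Lambda_0\dot w)$ and $\mathcal L_0=-\Delta+k^2r^{-2}$. Define
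$$\|w\|_H^2=\langle\mathcal L_0w,w\rangle,\qquad \|w\|_{H^2}=\|\mathcal L_0w\|,\qquad \mathcal H=H\times L^2,\qquad \mathcal H^2=H^2\times H,$$
and the Hilbert space $Y=\mathcal H\cap\mathcal H^2\cap\boldsymbol\Lambda^{-1}\mathcal H$.

The harmonic map $Q=2\arctan r^k$ satisfies $\Lambda Q=k\sin Q$ and $\mathcal L\Lambda Q=0$, where $\mathcal L=-\Delta+r^{-2}f'(Q)$. Put
$$\kappa=\|\Lambda Q\|^2=\frac{2\pi}{\sin(\pi/k)},\qquad \rho=\sqrt{16k/\kappa},\qquad\gamma=\tfrac k2\rho^2,\qquad q=\big(\tfrac{k-2}2\rho\big)^{-\frac2{k-2}}.$$
Let $A,B,\tilde B$ be the bounded solutions, orthogonal to $\Lambda Q$, of
$$\mathcal LA=-\Lambda_0\Lambda Q,\quad \mathcal LB=\gamma\Lambda Q-4r^{k-2}(\Lambda Q)^2,\quad \mathcal L\tilde B=-\gamma\Lambda Q+4r^{-k-2}(\Lambda Q)^2.\tag{2}$$
They are constructed in Section 4. For parameters $p=(\lambda,\mu,b,a)$, with $\nu=\lambda/\mu$, define
$$\Phi=(Q_\lambda+b^2A_\lambda+\nu^kB_\lambda)-(Q_\mu+a^2A_\mu+\nu^k\tilde B_\mu),\qquad \boldsymbol\Phi(p)=(\Phi,X\Phi),$$
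where $X$ is the vector field
$$X=-b\,\partial_\lambda+a\,\partial_\mu-\gamma\nu^k\lambda^{-1}\partial_b-\gamma\nu^k\mu^{-1}\partial_a.$$
This is exactly the ansatz of [JL2], because
$$\begin{aligned}X\Phi={}&\lambda^{-1}\big[b\Lambda Q+b^3\Lambda A+\nu^k\big(b\Lambda B-2\gamma bA-k(b+a\nu)B\big)\big]_\lambda\\&+\mu^{-1}\big[a\Lambda Q+a^3\Lambda A+\nu^k\big(a\Lambda\tilde B+2\gamma aA+k(a+b/\nu)\tilde B\big)\big]_\mu .\end{aligned}$$

**Theorem.** *Equation (1) has a solution $\mathbf u\in C(\mathbb R;Y)$ of energy $2\mathcal E(Q,0)$ that scatters as $t\to-\infty$ and has the following form on some interval $[T_0,\infty)$. There is a $C^1$ curve $p(t)$ such that $\mathbf u=\boldsymbol\Phi(p)+\mathbf w$ and*
$$\|\mathbf w\|_{\mathcal H}^2\lesssim\lambda^{3k-2},\qquad\|\mathbf w\|_{\mathcal H^2}^2\lesssim\lambda^{3k-4},\qquad\|\boldsymbol\Lambda\mathbf w\|_{\mathcal H}^2\lesssim\lambda^{2k-2}.\tag{3}$$
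*With $\eta=t^{-4/(k-2)}\log t$, the parameters satisfy*
$$\begin{aligned}\lambda&=q\,t^{-\frac2{k-2}}(1+O(\eta)),&1-\mu&=\tfrac{kq^2}{2(k+2)}\,t^{-\frac4{k-2}}(1+O(\eta)),\\ b&=\tfrac{2q}{k-2}\,t^{-\frac k{k-2}}(1+O(\eta)),& a&=\tfrac{2kq^2}{(k-2)(k+2)}\,t^{-\frac{k+2}{k-2}}(1+O(\eta)),\end{aligned}\tag{4}$$
$$|\lambda'+b|+|\mu'-a|\lesssim t^{-\frac{2(2k-1)}{k-2}}.\tag{5}$$
*In particular $\|\mathbf u-(Q_\lambda-Q_\mu,0)\|_{\mathcal H}\to0$ and $\lambda/\mu\to0$, so $\mathbf u$ is a two-bubble in forward time.*

This is Theorem 1.1 of [JL2], with slightly smaller error terms in (4).

### 1.2. Previous work

Jendrej [J] constructed two-bubbles in the energy space for $k\ge3$. Jendrej and Lawrie showed that they scatter in the other time direction [JL1]. They then proved the theorem above [JL2] and used it to obtain uniqueness [JL3].

Hwang and Kim [HK] construct towers of any number of bubbles, with $\mathcal H^2$ regularity, for $k\ge3$. They use a multi-bubble Morawetz functional, and their theorem gives neither the profile expansion nor the weighted bound. Finite-time towers for $k=2$ are built by other methods in [JK, KP].

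To my knowledge, the 77-page paper [JL2] contains the only previous proof of the theorem.

### 1.3. What is new

The time derivative of the linearized energy $E_1$ contains a term of size $t^{-1}E_1$ and indefinite sign, caused by the moving potential. In [JL2] this term is cancelled by a truncated virial correction in the spirit of [RSz]. A second correction is used in $\mathcal H^2$. We replace this machinery by three observations.

1. **The critical term can be absorbed.** Its contribution to $\lambda\,dE_1/d\lambda$ is at most $(\frac{17}8k+o(1))E_1$ (Lemmas 1 and 2). Any constant below $3k-2$ suffices to prove $E_1\lesssim\lambda^{3k-2}$.
2. **The higher norms then need no further structure.** In $\mathcal H^2$ the commutators are controlled by the $\mathcal H$ bound, so no coercivity theory for $\mathcal L^2$ is required. The weighted bound uses only the free wave group.
3. **The scale $\lambda$ can serve as time in the bootstrap.** The parameter equations are then integrated directly, with no reference trajectory to compare against.

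In addition, writing the second component of the ansatz as $X\Phi$ replaces term-by-term expansions by a count of degrees.

The ansatz and the orthogonality conditions are those of [JL2], but no result of that paper is used. Backward construction by compactness is due to Merle [Me] and Martel [Ma]. The substitution in Lemma 1 is the Bogomol'nyi factorization used in [RS]. Beating a polynomial loss by an accurate ansatz is familiar from [KST]; the point here is that the first correction is already accurate enough. Time is also reparametrized by $\lambda$ in [JL3].

The construction on $[T_0,\infty)$ is self-contained. Global existence and scattering for negative times are quoted from [JL1], exactly as in [JL2].

## 2. Local theory

Integration by parts gives
$$\|w\|_{H^2}^2=\|w_{rr}\|^2+(2k^2+1)\|w_r/r\|^2+(k^4-4k^2)\|w/r^2\|^2.$$
In the variable $\log r$ the space $H$ is $H^1(\mathbb R)$. Hence
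$$\|w\|_{L^\infty}\lesssim\|w\|_H,\qquad \|w/r\|_{L^\infty}\lesssim\|w/r\|_H\lesssim\|w\|_{H^2}.\tag{6}$$

The operator $J\mathbf w=(\dot w,-\mathcal L_0w)$ is skew-adjoint on $\mathcal H$ with domain $\mathcal H\cap\mathcal H^2$, and $\|J\mathbf w\|_{\mathcal H}=\|\mathbf w\|_{\mathcal H^2}$. Differentiating the scaling symmetry of the free equation gives
$$\boldsymbol\Lambda e^{tJ}=e^{tJ}(\boldsymbol\Lambda-tJ).\tag{7}$$
So $e^{tJ}$ is a strongly continuous group on $Y$.

Equation (1) reads $\partial_t\mathbf u=J\mathbf u+(0,n(u))$, where $n(u)=r^{-2}(k^2u-f(u))$. With the notation $|h|_1=|h|+|\Lambda h|$, we have
$$|n(u)-n(v)|_1\lesssim r^{-2}\big((|u|+|v|)\,|u-v|_1+|u-v|\,|v|_1\big).$$
By (6), the nonlinearity is therefore Lipschitz on bounded subsets of $Y$, and $\|(0,n(u))\|_Y\lesssim\|u\|_{H^2}\|\mathbf u\|_Y$.

Picard iteration gives a unique local solution in $C(I;Y)\cap C^1(I;\mathcal H)$ for all data in $Y$. It conserves energy. By Gronwall's lemma, **it continues as long as $\int\|u\|_{H^2}\,dt$ stays finite.**

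## 3. The key inequality

Put $V(\lambda)=-2k^2r^{-2}\sin^2Q_\lambda$ and $\mathcal L_\lambda=\mathcal L_0+V(\lambda)$, so that $\mathcal L_1=\mathcal L$. Define
$$D_\lambda(w)=\langle\lambda V'(\lambda)w,w\rangle=4k^3\int_0^\infty\sin^2Q_\lambda\cos Q_\lambda\;w^2\,\frac{dr}r.$$
Since $r\Lambda Q\in L^2$, the functional $\langle\cdot,\Lambda Q\rangle$ is continuous on $H$.

**Lemma 1.** *If $w\in H$ and $\langle w,\Lambda Q\rangle=0$, then*
$$\|w\|_H^2\lesssim\langle\mathcal Lw,w\rangle,\qquad|D_1(w)|\le\tfrac{17}8k\,\langle\mathcal Lw,w\rangle.$$

*Proof.* By density we may assume $w\in C_c^\infty(0,\infty)$. Put $x=k\log r$ and $s=\sin Q=\operatorname{sech}x$, so that $\cos Q=-\tanh x$. Write $w=s\phi$ and $\mathcal I=\int_{\mathbb R}s^2\phi'^2\,dx$. Using $s''=s-2s^3$, we find
$$\langle\mathcal Lw,w\rangle=k\mathcal I,\qquad\|w\|_H^2=k\mathcal I+2k\int s^4\phi^2\,dx,\qquad D_1(w)=k^2\int(s^4)'\phi^2\,dx.$$

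The orthogonality says that $\int\phi\,dF=0$, where $F$ is the distribution function
$$F(y)=\frac1c\int_{-\infty}^ys^2e^{2z/k}\,dz,\qquad c=\int_{\mathbb R}s^2\cosh(2z/k)\,dz\ge2.$$
We bound its tails using $1+\tanh z=e^zs(z)$. For $y\le0$,
$$F(y)\le\tfrac12(1+\tanh y)=\tfrac12e^ys(y).$$
For $z\ge0$ we have $-(e^{-z/2}s)'=e^{-z/2}s\,(\frac12+\tanh z)\ge\frac12e^{z/2}s^2$. Since $2/k\le1/2$, it follows that for $y\ge0$,
$$1-F(y)\le\tfrac12\int_y^\infty s^2e^{z/2}\,dz\le e^{-y/2}s(y).$$

Integration by parts gives $\phi(x)=\int(F(y)-\mathbf 1_{y>x})\phi'(y)\,dy$. Apply Cauchy–Schwarz, bounding the kernel by $1$ between $0$ and $x$ and by the tail estimates elsewhere:
$$\phi(x)^2\le\mathcal I\Big(\frac18+1+\Big|\int_0^xs^{-2}\,dy\Big|\Big).$$
This gives $\int s^4\phi^2\lesssim\mathcal I$, which is the first claim. By Fubini it also gives
$$\int_0^\infty|(s^4)'|\,\phi^2\,dx\le\mathcal I\Big(\frac98+\int_0^\infty s^2\,dy\Big)=\frac{17}8\mathcal I,$$
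and the same holds on $(-\infty,0)$. The two half-lines contribute to $D_1(w)$ with opposite signs, so the second claim follows. ∎

For two bubbles, set
$$Z_1=\lambda^{-1}\Lambda Q_\lambda,\qquad Z_2=\mu^{-1}\Lambda Q_\mu,\qquad P=V(\lambda)+V(\mu),\qquad L=\mathcal L_0+P.$$

**Lemma 2.** *Let $|\mu-1|\le\frac12$ and let $w\in H$ be orthogonal to $Z_1$ and $Z_2$. Then, uniformly as $\lambda\to0$,*
$$\|w\|_H^2\lesssim\langle Lw,w\rangle,\qquad|D_\lambda(w)|\le\big(\tfrac{17}8k+o(1)\big)\langle Lw,w\rangle.$$

*Proof.* We use the usual IMS localization. Normalize $\|w\|_H=1$. Choose $\chi_1^2+\chi_2^2=1$ with $\chi_1=1$ for $r\le\lambda^{2/3}$, $\chi_2=1$ for $r\ge\lambda^{1/3}$, and $|\Lambda\chi_j|\lesssim|\log\lambda|^{-1}$. Put $w_j=\chi_jw$.

We have $\sin Q_\lambda=o(1)$ on the support of $\chi_2$, and $\sin Q_\mu=o(1)$ on that of $\chi_1$. So, up to errors $o(1)$,
$$1=\|w_1\|_H^2+\|w_2\|_H^2,\quad\langle Lw,w\rangle=\langle\mathcal L_\lambda w_1,w_1\rangle+\langle\mathcal L_\mu w_2,w_2\rangle,\quad D_\lambda(w)=D_\lambda(w_1).$$
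The function $w_1-c_1\Lambda Q_\lambda$ is orthogonal to $Z_1$ for
$$c_1=(\kappa\lambda)^{-1}\langle w,(\chi_1-1)Z_1\rangle=O\big(\|r\Lambda Q\|_{L^2(r\ge\lambda^{-1/3})}\big)=o(1).$$
Likewise $w_2-c_2\Lambda Q_\mu$ is orthogonal to $Z_2$ with $c_2=O(\|r\Lambda Q\|_{L^2(r\le2\lambda^{1/3})})=o(1)$. These modifications change each quadratic form by $o(1)$. Now apply Lemma 1, rescaled, to both modified functions. ∎

## 4. The ansatz

From now on the parameters satisfy
$$0<\lambda\le\lambda_0,\qquad|\mu-1|\le\tfrac12,\qquad|a|+|b-\rho\lambda^{k/2}|\le\tfrac12\rho\lambda^{k/2},\tag{8}$$
where $\lambda_0$ is small. In Sections 4 and 5, implicit constants depend only on $k$.

Write $h=\mathcal O(\omega)$ if $|\Lambda^jh|\le C_j\,\omega$ for every $j\ge0$. Such bounds can be multiplied, and a smooth function of an $\mathcal O(1)$ quantity is $\mathcal O(1)$. We use the weights
$$\sigma=\min(r^k,r^{-k}),\qquad\tau=\min(r^{k-1},r^{2-k}).$$
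Then $\sin Q=\mathcal O(\sigma)$ and $\sigma\le\tau\le1$. Also $\tau\in L^2$, because $k\ge4$.

**The profiles.** Each right-hand side $G$ in (2) is $\mathcal O(\min(r^{k-2},r^{-k}))$. It is orthogonal to $\Lambda Q$, because $\Lambda_0$ is antisymmetric and $4\int_0^\infty(\Lambda Q)^3r^{\pm k-1}dr=8k^2=\gamma\kappa$. The equation $\mathcal L(\phi\,\Lambda Q)=G$ is therefore solved by
$$\Lambda\phi=-(\Lambda Q)^{-2}\int_0^rG\,\Lambda Q\;r'dr'=(\Lambda Q)^{-2}\int_r^\infty G\,\Lambda Q\;r'dr'=\mathcal O(1+r^2).$$
Hence $A,B,\tilde B=\mathcal O(\tau)$. Orthogonality to $\Lambda Q$ fixes the constant of integration. The profiles are unique, since the second homogeneous solution is unbounded.

**Counting degrees.** Let $\mathcal S_d$ be the set of finite sums of terms $\lambda^i\mu^ja^\alpha b^\beta\psi_\lambda$ and $\lambda^i\mu^ja^\alpha b^\beta\psi_\mu$. Here $\psi=\mathcal O(\tau)$ is independent of $p$, the exponents are integers with $\alpha,\beta\ge0$, and $i+\frac k2(\alpha+\beta)\ge d$.

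Each derivative $\partial_j=\partial/\partial p_j$ lowers $d$ by at most $k/2$, while $X$ raises it by at least $k/2-1$. Write
$$\Phi=W+S,\quad W=Q_\lambda-Q_\mu,\quad S=S_1-S_2,\quad S_1=b^2A_\lambda+\nu^kB_\lambda,\quad S_2=a^2A_\mu+\nu^k\tilde B_\mu.$$
Then $S\in\mathcal S_k$ and $XW=bZ_1+aZ_2$.

We measure errors in the norm
$$\|\mathbf v\|_*=\|\mathbf v\|_{\mathcal H}+\lambda\|\mathbf v\|_{\mathcal H^2}+\|\boldsymbol\Lambda\mathbf v\|_{\mathcal H}.$$
From the definitions and scaling,
$$\|(0,h)\|_*\lesssim\big\|(1+\lambda/r)\,|h|_1\big\|,\qquad\text{and}\qquad\|(h,0)\|_*+\|(0,h)\|_*\lesssim\lambda^d\ \text{ if }h\in\mathcal S_d.\tag{9}$$

Finally, define $\mathbf e_1=(-Z_1,0)$, $\mathbf e_2=(Z_2,0)$, $\mathbf e_3=(0,Z_1)$, $\mathbf e_4=(0,Z_2)$, and
$$R=X^2\Phi-\Delta\Phi+r^{-2}f(\Phi),\qquad N=r^{-2}\big(f(\Phi+w)-f(\Phi)-k^2w\big)-Pw.$$

**Lemma 3.**

(a) $\partial_j\boldsymbol\Phi=\mathbf e_j+\boldsymbol\varepsilon_j$, *where* $\|\boldsymbol\varepsilon_j\|_*+\|\boldsymbol\varepsilon_j\|_{L^2\times L^2}\lesssim\lambda$.

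(b) $|\langle Lw,Z_j\rangle|\lesssim\lambda^{k-1}\|w\|_H$.

(c) $\|(0,R)\|_*\lesssim\lambda^{2k-2}$.

(d) *If $\|w\|_H+\lambda\|w\|_{H^2}\le\lambda^k$, then* $\|(0,N)\|_*\lesssim\lambda^{2k-1}$.

*Proof.* (a) We have $\boldsymbol\varepsilon_j=(\partial_jS,\ \partial_jXS+b\,\partial_jZ_1+a\,\partial_jZ_2)$. The terms containing $S$ lie in $\mathcal S_{k/2}$. By scaling, the other two contribute $O(b/\lambda+|a|)=O(\lambda)$.

(b) We have $LZ_1=V(\mu)Z_1$ and $LZ_2=V(\lambda)Z_2$. Since $\sigma_\lambda\sigma\le\lambda^k$, this gives $|rLZ_j|\lesssim\lambda^{k-1}r^{-1}(\sigma+\sigma_\lambda)$. Thus $\|rLZ_j\|\lesssim\lambda^{k-1}$.

(c) Differentiating $XW=bZ_1+aZ_2$ gives
$$X^2W=\lambda^{-2}(b^2\Lambda_0\Lambda Q-\gamma\nu^k\Lambda Q)_\lambda-\mu^{-2}(a^2\Lambda_0\Lambda Q+\gamma\nu^k\Lambda Q)_\mu.$$
By (2), therefore,
$$X^2W+\mathcal L_\lambda S_1-\mathcal L_\mu S_2=-4r^{-2}\big[(r/\mu)^k(\Lambda Q_\lambda)^2+(\lambda/r)^k(\Lambda Q_\mu)^2\big].$$
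The addition formula gives
$$r^2(-\Delta W)+f(W)=f(W)-f(Q_\lambda)+f(Q_\mu)=\sin2Q_\mu\,(\Lambda Q_\lambda)^2-\sin2Q_\lambda\,(\Lambda Q_\mu)^2.$$
Hence $R=X^2S+r^{-2}(R_1+R_2+R_3)$, where
$$\begin{aligned}R_1&=(\sin2Q-4r^k)_\mu(\Lambda Q_\lambda)^2-(\sin2Q+4r^{-k})_\lambda(\Lambda Q_\mu)^2,\\R_2&=f(W+S)-f(W)-f'(W)S,\\R_3&=(f'(W)-f'(Q_\lambda))S_1-(f'(W)-f'(Q_\mu))S_2.\end{aligned}$$

The term $X^2S$ lies in $\mathcal S_{2k-2}$, so (9) applies to it.

Next, $\sin2Q\mp4r^{\pm k}=\mathcal O(r^{\pm2k}\sigma)$, while $\sigma_\lambda\le(\lambda/r)^k$ and $\sigma\le r^k$. So $R_1=\mathcal O(\lambda^{2k}(\sigma+\sigma_\lambda))$. Taylor's formula gives $R_2=\mathcal O(\lambda^{2k}(\tau+\tau_\lambda))$. By (9), these two terms contribute $O(\lambda^{2k-1})$.

Finally, $f'(W)-f'(Q_\lambda)=2k^2\sin Q_\mu\sin(2Q_\lambda-Q_\mu)=\mathcal O(\sigma)$, and similarly $f'(W)-f'(Q_\mu)=\mathcal O(\sigma_\lambda)$. Thus $R_3=\mathcal O(\lambda^k\sigma\tau_\lambda+\lambda^k\sigma_\lambda\tau)$. The bounds $(1+r^{-1})\tau\le2r^{2-k}$ and $\tau\le r^{k-1}$ give
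$$\begin{aligned}(1+\lambda/r)\,r^{-2}\lambda^k\sigma\tau_\lambda&\le2\lambda^{2k-2}\,r^{-k}\sigma,\\(1+\lambda/r)\,r^{-2}\lambda^k\sigma_\lambda\tau&\le\lambda^{2k-3}\big((1+r^{-1})r^{k-3}\sigma\big)_\lambda.\end{aligned}$$
Both right-hand sides have $L^2$ norm $O(\lambda^{2k-2})$.

(d) Write $r^2N=[f(\Phi+w)-f(\Phi)-f'(\Phi)w]+Uw$, where
$$U=f'(\Phi)-f'(W)+k^2\big(\sin2Q_\lambda\sin2Q_\mu+4\sin^2Q_\lambda\sin^2Q_\mu\big).$$
Then $U=\mathcal O(\lambda^k(\tau_\lambda+\tau)+\sigma_\lambda\sigma)=\mathcal O(\lambda^{k-1}r)$, using $\tau\le r$ and $\sigma_\lambda\le(\lambda/r)^{k-1}$. By (6), also $|w|\lesssim\lambda^{k-1}r$.

The bracket and its $\Lambda$-derivative are $O(|w|\,|w|_1)$. Hence $|N|_1\lesssim\lambda^{k-1}r^{-1}|w|_1$, and (9) gives $\|(0,N)\|_*\lesssim\lambda^{k-1}(\|w\|_H+\lambda\|w\|_{H^2})$. ∎

## 5. A priori estimates

Let $\mathbf u\in C(I;Y)$ solve (1). Call a continuous curve $p(t)$ *admissible* if it satisfies (8) and if $\mathbf w=\mathbf u-\boldsymbol\Phi(p)$ satisfies
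$$\langle\mathbf w,\mathbf e_i\rangle=0\quad(1\le i\le4),\qquad\|\mathbf w\|_{\mathcal H}+\lambda\|\mathbf w\|_{\mathcal H^2}\le\lambda^k.\tag{10}$$
Here the pairing is that of $L^2\times L^2$.

**Lemma 4.** *An admissible curve is $C^1$. Near each of its points, the orthogonality conditions determine a unique $C^1$ curve. Moreover $m=p'-X(p)$ satisfies*
$$|m|\lesssim\delta,\qquad|m_1|+|m_2|\lesssim\lambda\delta,\qquad\text{where }\ \delta=\lambda^{k/2-1}\|\mathbf w\|_{\mathcal H}+\lambda^{2k-2}.\tag{11}$$

*Proof.* Scaling gives
$$|\langle Z_1,Z_2\rangle|\le\|rZ_1\|\,\|Z_2/r\|\lesssim\lambda,\qquad\|r\partial_jZ_i\|+\lambda\|\partial_jZ_i\|\lesssim1.$$
The $C^1$ functions $\langle\mathbf u(t)-\boldsymbol\Phi(p),\mathbf e_i(p)\rangle$ have Jacobian $-M$ with respect to $p$, where
$$M_{ij}=\langle\mathbf e_j+\boldsymbol\varepsilon_j,\mathbf e_i\rangle-\langle\mathbf w,\partial_j\mathbf e_i\rangle.$$
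By Lemma 3(a) and (10), $M=\kappa\,\mathrm{Id}+O(\lambda)$. The implicit function theorem gives the first two claims.

Equation (1) now becomes
$$\partial_t\mathbf w=(\dot w,-Lw)+\mathbf h,\qquad\mathbf h=-\sum_jm_j(\mathbf e_j+\boldsymbol\varepsilon_j)-(0,R+N).\tag{12}$$
Differentiating the orthogonality conditions gives
$$(Mm)_i=\langle(\dot w,-Lw-R-N),\mathbf e_i\rangle+\langle\mathbf w,X\mathbf e_i\rangle.$$
For $i=1,2$, the first term vanishes by (10), and the second is $O(\lambda^{k/2}\|w\|_H)=O(\lambda\delta)$. For $i=3,4$, the first term is $O(\delta)$ by Lemma 3, and the second is $O(\lambda^{k/2-1}\|\dot w\|)$. Hence $|m|\lesssim\delta$. The first two rows then give $|m_1|+|m_2|\lesssim\lambda\delta$. ∎

Note that $m_1=\lambda'+b$ and $m_2=\mu'-a$. By (10) we have $\delta\lesssim\lambda^{3k/2-1}$, so
$$-\lambda'=b\,(1+O(\lambda^k))\simeq\lambda^{k/2},\qquad|\mu'|\lesssim\lambda^{k/2}.\tag{13}$$
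We may therefore use $\lambda$ as the independent variable. It increases backward in time.

**Proposition 5.** *Let $p$ be admissible on $[t_1,t_2]$, with $\mathbf w(t_2)=0$ and $p(t_2)=(\ell,1,\rho\ell^{k/2},0)$. Then (3) holds on $[t_1,t_2]$, and*
$$|a|\lesssim\lambda^{k/2+1},\qquad|\mu-1|\lesssim\lambda^2,\qquad b=\rho\lambda^{k/2}(1+O(\lambda^2)).\tag{14}$$
*The constants depend only on $k$.*

*Proof.* **Step 1: the energy norm.** Let $E_1=\|\dot w\|^2+\langle Lw,w\rangle$. By Lemma 2, $E_1\simeq\|\mathbf w\|_{\mathcal H}^2$. By (12),
$$E_1'=\langle P_tw,w\rangle+2\langle Lw,h\rangle+2\langle\dot w,\dot h\rangle,\qquad\langle P_tw,w\rangle=\frac{\lambda'}\lambda D_\lambda(w)+\frac{\mu'}\mu D_\mu(w).$$
The terms of $\mathbf h$ containing $\mathbf e_3,\mathbf e_4$ drop out by orthogonality. Those containing $\mathbf e_1,\mathbf e_2$ are handled by Lemma 3(b), and the rest by Lemma 3(a), (c), (d). In total, $\mathbf h$ contributes $O((\lambda\delta+\lambda^{2k-2})\|\mathbf w\|_{\mathcal H})$.

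Multiply by $\lambda/\lambda'$ and use (13):
$$\lambda\frac{dE_1}{d\lambda}=D_\lambda(w)+O\big(\lambda E_1+\lambda^{3k/2-1}E_1^{1/2}\big).$$
For $k\ge4$ we have $\frac{17}8k<3k-3$. If $\lambda_0$ is small, Lemma 2 and Young's inequality thus give
$$\lambda\frac{dE_1}{d\lambda}\le(3k-3)E_1+C\lambda^{3k-2},\qquad\text{that is,}\qquad\frac d{d\lambda}\big(\lambda^{3-3k}E_1\big)\le C.$$
Integrating from $\lambda=\ell$ yields $E_1\le C\lambda^{3k-2}$.

Consequently $\delta\lesssim\lambda^{2k-2}$. We have $\|\mathbf e_1\|_*\lesssim\lambda^{-1}$ and $\|\mathbf e_j\|_*\lesssim1$ for $j\ge2$, so (11) and Lemma 3 give
$$|m_1|+|m_2|\lesssim\lambda^{2k-1},\qquad|m_3|+|m_4|+\|\mathbf h\|_*\lesssim\lambda^{2k-2}.\tag{15}$$

**Step 2: the $\mathcal H^2$ norm.** Let $E_2=\|Lw\|^2+\langle L\dot w,\dot w\rangle$. We have
$$|P|_1\lesssim(\lambda+r)^{-2},\qquad|P_t|\lesssim\lambda^{k/2-1}(\lambda+r)^{-2}.$$
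The first bound and Step 1 give
$$\|\mathbf w\|_{\mathcal H^2}^2\le2E_2+C\lambda^{-2}\|\mathbf w\|_{\mathcal H}^2\le2E_2+C\lambda^{3k-4}.\tag{16}$$
By (12),
$$E_2'=2\langle Lw,Lh+P_tw\rangle+2\langle L\dot w,\dot h\rangle+\langle P_t\dot w,\dot w\rangle.$$

To justify this identity, write (12) as $\partial_t\mathbf w=J\mathbf w+\mathbf g$, with $\mathbf g=\mathbf h-(0,Pw)\in C([t_1,t_2];Y)$. The free energy identity applies to $J\mathbf w$. The difference $E_2-\|J\mathbf w\|_{\mathcal H}^2$ is given by a $C^1$ family of bounded quadratic forms on $\mathcal H$, so it can be differentiated directly.

Let $K=\max_{[t_1,t_2]}\lambda^{2-3k/2}\|\mathbf w\|_{\mathcal H^2}$. By (13), (15) and Step 1,
$$\Big|\frac{dE_2}{d\lambda}\Big|\lesssim\|\mathbf w\|_{\mathcal H^2}\big(\lambda^{3k/2-3}+\lambda^{-2}\|w\|_H\big)+\lambda^{-3}\|\dot w\|^2\lesssim(K+1)\lambda^{3k-5}.$$
Integrating and using (16) gives $K^2\lesssim K+1$. Hence $K\lesssim1$.

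**Step 3: the weighted norm.** By (7), $\boldsymbol\Lambda\mathbf w$ solves, in the Duhamel sense,
$$\partial_t\boldsymbol\Lambda\mathbf w=J\boldsymbol\Lambda\mathbf w-J\mathbf w+\boldsymbol\Lambda\mathbf g.$$
Also $\|\Lambda_0(Pw)\|\lesssim\|r^{-2}|w|_1\|\lesssim\|w\|_{H^2}$. Since $e^{tJ}$ is unitary on $\mathcal H$,
$$\|\boldsymbol\Lambda\mathbf w(t)\|_{\mathcal H}\lesssim\int_t^{t_2}\big(\|\mathbf w\|_{\mathcal H^2}+\|\mathbf h\|_*\big)\,dt'\lesssim\int_\ell^{\lambda(t)}\lambda^{3k/2-2}\,\frac{d\lambda}{\lambda^{k/2}}\lesssim\lambda(t)^{k-1}.$$

**Step 4: the parameters.** By (13), (15) and $2k-2\ge k+2$,
$$\frac{da}{d\lambda}=\frac{\gamma\lambda^k}{b\mu^{k+1}}(1+O(\lambda^2)),\quad\frac{d\mu}{d\lambda}=-\frac ab+O(\lambda^4),\quad\frac{d(b^2)}{d\lambda}=\frac{2\gamma\lambda^{k-1}}{\mu^k}(1+O(\lambda^2)).\tag{17}$$
Integrate these from $\lambda=\ell$ in the order written, and use $2\gamma=k\rho^2$. This gives the three claims in (14). ∎

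## 6. Proof of the theorem

Fix $\lambda_0$ so small that (3) and (14) make all the inequalities in (8) and (10) strict, apart from $\lambda\le\lambda_0$. This is possible because $3k/2-1>k$. Constants may now depend on $\lambda_0$.

### 6.1. Backward construction

For $0<\ell<\lambda_0$, solve (1) backward from the data $\boldsymbol\Phi(\ell,1,\rho\ell^{k/2},0)$. By Lemma 4, an admissible curve starts at these parameters. Continue it backward as far as possible.

Since $-\lambda'\gtrsim\ell^{k/2}$, this lasts a finite time $T_\ell$. During that time $p'$ and $\|u\|_{H^2}$ are bounded. So the solution continues past the endpoint, and the curve is admissible at the endpoint. There $\lambda=\lambda_0$, since otherwise Proposition 5 and Lemma 4 would extend the curve.

After a time translation we have solutions $\mathbf u^\ell$ and admissible curves $p^\ell$ on $[0,T_\ell]$ that satisfy (3) and (14) uniformly in $\ell$. By (13),
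$$\lambda^\ell(t)\simeq(1+t)^{-\frac2{k-2}}.\tag{18}$$
In particular $T_\ell\to\infty$ as $\ell\to0$.

On each bounded time interval, the $p^\ell$ are uniformly Lipschitz, and the $\mathbf u^\ell$ are bounded in $Y$ and uniformly Lipschitz in $\mathcal H$. A diagonal argument gives a sequence $\ell\to0$ along which $p^\ell\to p$ locally uniformly and $\mathbf u^\ell(t)\rightharpoonup\mathbf u(t)$ in $Y$ for every $t\ge0$.

Weak convergence in $H$ implies pointwise convergence. Since $n(u^\ell(t))$ is bounded in $L^2$, it converges weakly to $n(u(t))$. By dominated convergence, Duhamel's formula passes to the limit. Its integrand is locally bounded in $Y$, so $\mathbf u\in C([0,\infty);Y)$ solves (1).

The relations (3), (8), (10), (14) and (18) pass to the limit, by weak convergence and lower semicontinuity of the norms. Thus $p$ is admissible. By Lemma 4 and (3), it is $C^1$ and satisfies (13), (15) and (17).

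### 6.2. Asymptotics

Insert (14) into the first two equations of (17) and integrate from $\lambda=0$:
$$a=\tfrac k{k+2}\,\rho\lambda^{k/2+1}(1+O(\lambda^2)),\qquad1-\mu=\tfrac k{2(k+2)}\,\lambda^2(1+O(\lambda^2)).\tag{19}$$
By (13), (14) and (18),
$$\frac d{dt}\lambda^{1-k/2}=\tfrac{k-2}2\rho+O\big(t^{-\frac4{k-2}}\big).$$
If $k\ge6$, integrate this from $t=1$. If $k=4$ or $5$, the error is integrable, so $\lambda^{1-k/2}-\frac{k-2}2\rho t$ has a limit; we translate time to make that limit zero. In both cases,
$$\lambda^{1-k/2}=\tfrac{k-2}2\rho\,t\,(1+O(\eta)).$$
Together with (14), (19) and $\rho q^{k/2}=\frac{2q}{k-2}$, this proves (4). The bound (5) follows from (15).

Next, $\|\mathbf u-(W,0)\|_{\mathcal H}\lesssim\lambda^{k/2}\to0$. The cross terms in $\mathcal E(W,0)$ are $O(\int\sigma_\lambda\sigma\,dr/r)=o(1)$. Conservation of energy therefore gives $\mathcal E(\mathbf u)=2\mathcal E(Q,0)$.

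### 6.3. Negative times

Put $\|u\|_{\mathrm{St}(I)}=\|r^{-2/3}u\|_{L^3(I;L^6(r\,dr))}$. We quote three published results.

- **Cauchy theory** [JL1, Lemma 2.1]. Data in $\mathcal H$ have a unique maximal solution, whose $\mathrm{St}$ norm is finite on compact subintervals of its lifespan. It scatters in a time direction if and only if this norm is finite in that direction.
- **Strichartz estimate** (Planchon, Stalker and Tahvildar-Zadeh; see [JL1, Lemma 2.2]). If $\partial_t\mathbf v=J\mathbf v+(0,G)$ on $I\ni t_0$, then
$$\|v\|_{\mathrm{St}(I)}+\|\mathbf v\|_{L^\infty(I;\mathcal H)}\lesssim\|\mathbf v(t_0)\|_{\mathcal H}+\|G\|_{L^1(I;L^2)}.$$
- **Threshold theorem** [JL1, Theorem 1.6]. A solution in $\mathcal H$ of energy $2\mathcal E(Q,0)$ is global and scatters in at least one time direction.

By (6), our solution has locally finite $\mathrm{St}$ norm, so it is the solution given by the Cauchy theory. It does not scatter forward, because $u(t,r)\to\pi-Q(r)$ makes its forward $\mathrm{St}$ norm infinite. Hence it is global in $\mathcal H$ and scatters as $t\to-\infty$.

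It remains to check that it stays in $Y$. Suppose its lifespan in $Y$ is $(T_-,\infty)$ with $T_-$ finite. On this interval, $\mathbf v=\partial_t\mathbf u$ is continuous in $\mathcal H$ and solves
$$\partial_t\mathbf v=J\mathbf v+(0,G),\qquad G=2k^2r^{-2}\sin^2u\;v.$$
By (6), $G$ is locally bounded in $L^2$, so $v$ has locally finite $\mathrm{St}$ norm. Hölder's inequality gives $\|G\|_{L^1L^2}\lesssim\|u\|_{\mathrm{St}}^2\|v\|_{\mathrm{St}}$.

Split $(T_-,T_0]$ into finitely many intervals on which $\|u\|_{\mathrm{St}}$ is small. The Strichartz estimate then shows that $\|\mathbf v\|_{\mathcal H}$ is bounded on $(T_-,T_0]$. By (1),
$$\|u\|_{H^2}\le\|\partial_t^2u\|+\|n(u)\|\lesssim\|\mathbf v\|_{\mathcal H}+\|r^{-2/3}u\|_{L^6}^3.$$
The right-hand side is integrable on $(T_-,T_0]$, which contradicts the continuation criterion of Section 2. Hence $\mathbf u\in C(\mathbb R;Y)$, and the theorem is proved. ∎
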